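# Exact Effective Mean Field Theory for Lattice Limit Cycle Dynamics with Reactive and Diffusive Rewiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagakou, Boulougouris and Provata reported that Mean Field (MF) equations with rates measured *a posteriori* reproduce the steady state of the Lattice Limit Cycle model under reactive rewiring, but not under diffusive rewiring. We show that the agreement is a counting identity, which holds for both mechanisms. We then construct a theory that needs no simulation input. Above an explicit, finite diffusion rate, every trajectory of the infinite lattice approaches exponentially fast a solution of two closed MF equations with concentration dependent rates. These equations describe stationary and periodic states exactly. Their rates are given by a convergent iteration, whose first order we evaluate in closed form. For sufficiently strong rewiring of either kind we prove a supercritical Hopf bifurcation to global oscillations, and for diffusion we calculate the shift of the bifurcation point. On finite lattices the oscillations last for times exponential in the number of sites.

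## I. Introduction

Reactions on a low dimensional support build up correlations between neighbouring sites. The concentrations are then coupled to an infinite hierarchy of correlation functions, which MF theory discards. One may ask whether the effect of this hierarchy can be absorbed into modified reaction rates.

In Ref. [1] this question was examined by Kinetic Monte Carlo (KMC) simulations of the Lattice Limit Cycle (LLC) model [2]. Effective rates were obtained by counting the reactions in a run. They reproduced the average concentrations for local and for long distance reactions, and were reported to fail for long distance diffusion. Two problems were left open: to build an effective theory that includes diffusion, and to find the effect of rewiring on the oscillations and on the bifurcation point.

Global oscillations induced by mixing have been observed in simulations of the Lattice Lotka–Volterra model [3] and of the LLC model [4]. Rings of coupled LLC rate equations were studied in [5]. For reactive lattice gas automata, Bussemaker and Brito [6] corrected the MF limit cycle by keeping pair correlations and neglecting higher ones.

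Rigorous work has treated related situations. Rapid nearest neighbour stirring leads to reaction–diffusion equations [7,8], and the leading shift of the critical point is known for the stirred contact process [9]. For particles that interact only through a mean field, periodic states were constructed by Scheutzow [10] with a fixed point argument, and by Luçon and Poquet [11] with slow manifolds.

The idea that correlations become functions of the one-particle distribution is Bogoliubov's functional hypothesis [12]. Invariant manifolds have been proposed as its mathematical form in moment closure [13,14]. The review [14] notes that rigorous results of this kind are scarce and that global closures are hard to obtain.

Here we prove such a global closure for the LLC model at a finite diffusion rate, keeping correlations of all orders. We use it, together with a local version, to answer both open problems of [1] for strong rewiring. Our tools are the centred correlation functions of [15] and the classical Lyapunov–Perron method, in the form used for centre manifolds [16]. All results are analytical.

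Section II presents the model and its hierarchy. Section III treats the *a posteriori* rates and gives the construction that replaces them. Reactive rewiring is studied in Sec. IV. Diffusive rewiring and the main result, Theorem 3, are in Sec. V. Open questions are collected in Sec. VI.

## II. The Model: Mean Field and Lattice Descriptions

Each site of a square lattice holds $X_1$, $X_2$ or a vacancy $S$. We label these states $1,2,0$. The reactions are

$$2X_1+2X_2\xrightarrow{p_1}3X_2+S,\qquad X_1+S\xrightarrow{p_2}2X_1,\qquad X_2+S\xrightarrow{p_3}2S. \tag{1}$$

The concentrations $x=(x_1,x_2,s)$, with $x_0\equiv s$, lie in the triangle $\mathcal T$ defined by $x_a\ge0$ and $x_1+x_2+s=1$. We write

$$P=2p_1+p_2+p_3,\qquad \rho=p_2/p_3,\qquad \sigma=1-\rho,\qquad \Delta=2-\rho^2 .$$

All statements about oscillations assume $\rho<1$.

### A. The Mean Field Equations

The MF equations are

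$$\dot x=f(x)=\sum_{j=1}^3\nu_jp_jM_j(x),\qquad M_1=x_1^2x_2^2,\quad M_2=x_1s,\quad M_3=x_2s, \tag{2}$$

with $\nu_1=(-2,1,1)$, $\nu_2=(1,0,-1)$ and $\nu_3=(0,-1,1)$. Their Hopf bifurcation is known [2,5]. We derive the three properties needed below.

*The fixed point.* For all positive rates there is exactly one interior fixed point $Q_4$, given by $p_2x_1=2p_3x_2$ and $p_1=p_3s/(x_1^2x_2)$. The Jacobian there has determinant

$$2(p_1M_1)^2\Big[\big(\tfrac2{x_1}+\tfrac1s\big)\big(\tfrac2{x_2}+\tfrac1s\big)-\big(\tfrac1{x_1}+\tfrac1s\big)\big(\tfrac1{x_2}+\tfrac1s\big)\Big]>0$$

and trace $p_1M_1(1/x_2-2/x_1-1/s)$. The last bracket equals $\sigma/x_2-1/s$, which has positive derivative in $p_1$. A complex pair of eigenvalues therefore crosses the imaginary axis once, transversally, at

$$p_H=\frac{p_3\Delta^2}{4\sigma^3},\qquad x^*=\frac{(2\sigma,\ \rho\sigma,\ \rho)}{\Delta}. \tag{3}$$

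The working set of [1] is $(p_1,p_2,p_3)=(0.95,0.016,0.026)$. It has $p_H\approx0.3003<p_1$.

*The type of bifurcation.* At $p_1=p_H$ take normal form polar coordinates, so that $\dot R=lR^3+O(R^4)$, and let $\langle\cdot\rangle$ denote the average over the angle. The time derivative of any smooth function has average $O(R^3)$, and we drop such terms. A change of coordinates alters the divergence by a time derivative. Hence

$$4lR^2=\Big\langle\operatorname{div}f-\frac{d\ln M_1}{dt}\Big\rangle=\langle p_3(1-x_1)-p_2(1-x_2)\rangle .$$

Put $x_a=x_a^*(1+y_a)$. Up to the factor $p_3s^*$, the linearised equations are

$$\dot y_1=-(2-\rho)y_1-\rho(3-\rho)y_2,\qquad \dot y_2=2y_1/\rho+(2-\rho)y_2 .$$

Averaging the derivatives of $y_1^2$ and $y_2^2$ gives $\langle y_1^2\rangle=\rho(3-\rho)b$, $\langle y_1y_2\rangle=-(2-\rho)b$ and $\langle y_2^2\rangle=2b/\rho$, where $b$ is a positive multiple of $R^2$. Let $m=2+2\rho-\rho^2$. Averaging the derivatives of $x_1+2x_2$ and $\ln x_2$ gives

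$$\langle y_1\rangle-\langle y_2\rangle=\frac{\sigma mb}{\rho},\qquad \frac2\rho\langle y_1\rangle+(2-\rho)\langle y_2\rangle=\sigma(4-\rho)b .$$

Solving for the two means, we obtain

$$4lR^2=-\frac{p_3\sigma^2b}{\Delta}\Big[4+\frac{\Delta\rho(4-\rho)}{m}\Big]<0. \tag{4}$$

By the planar Hopf theorem [17], a transversal crossing with $l<0$ is supercritical. Up to the crossing, nearby orbits tend to the fixed point. Just beyond it, all nearby orbits except the fixed point tend to a unique cycle, whose amplitude grows as a square root. The hypotheses persist under small smooth perturbations.

*Global behaviour.* The edges $x_1x_2=0$ are invariant. In the coordinates $(x_1,x_2)$, their flow leads from $Q_2=(0,1)$ to $Q_1=(0,0)$, and from $Q_1$ to $Q_3=(1,0)$. No orbit with $x_1x_2>0$ stays close to one of these corners forever:

- Near $Q_1$, $x_1$ grows exponentially.
- Near $Q_2$, $s$ becomes positive and grows exponentially.
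- Near $Q_3$, the function $\ln x_2+(2/\rho)(x_1+2x_2)$ has derivative at least $p_1x_1^2x_2$. Thus $x_2$ stays bounded below and the function diverges, which is impossible.

The corners are therefore isolated invariant sets. They form no cycle within the edges, every edge orbit converges to one of them, and no other orbit does. Under these conditions the persistence theorem of [18] gives $\liminf x_1x_2\ge c>0$ for all orbits off the two edges. Since $\dot s\ge p_1M_1-p_2s$, the open triangle has a compact global attractor.

For $p_1>p_H$ the point $Q_4$ repels, so cycles exist by the Poincaré–Bendixson theorem. They surround $Q_4$ within a compact annulus, and they are finite in number because the return maps are analytic. The innermost attracts from inside and the outermost from outside. At least one cycle, $\Gamma$, therefore attracts from both sides.

### B. The Kinetic Monte Carlo Process

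An elementary step on the $L\times L$ torus is as follows.

1. Select a site at random.
2. With probability $p_d<1$, exchange its content with that of a random site and end the step.
3. Otherwise draw distinct random partners. They come from the whole lattice with probability $r$, and from the four nearest neighbours with probability $\alpha=1-r$.
4. A selected $S$ draws one partner. If that is $X_1$, the $S$ becomes $X_1$ with probability $p_2$.
5. A selected $X_2$ draws one partner. If that is $S$, the $X_2$ becomes $S$ with probability $p_3$.
6. A selected $X_1$ draws three partners. If they are $X_1,X_2,X_2$ in this order, then with probability $p_1$ the selected site becomes $S$ and the first partner becomes $X_2$.

The description in [1] allows more than one way of choosing partners. We use the one whose well mixed limit is Eq. (2). Each step advances time by $(1-p_d)/L^2$. A site then attempts reactions at unit rate and takes part in exchanges at rate

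$$D=\frac{2p_d}{1-p_d}.$$

For $L\to\infty$ the state is a translation invariant probability law $\mu_t$, with concentrations $x(t)$. We show at the end of this section that, for every function $\phi$ of finitely many sites,

$$\frac{d}{dt}\mu_t(\phi)=\mu_t(\mathcal L_{x(t)}\phi). \tag{5}$$

The generator $\mathcal L_x$ has three parts:

- the local reactions, $\alpha B$;
- the replacement of each site, at rate $D$, by an independent sample from $x$;
- one-site transitions at rates $rq_x$, where $q_x(1,0)=q_x(1,2)=p_1x_1x_2^2$, $q_x(0,1)=p_2x_1$ and $q_x(2,0)=p_3s$.

The diagonal of $q_x$ is chosen so that its rows sum to zero.

A *pattern* $\xi$ is a set of $n$ sites with labels $\xi_i\in\{0,1,2\}$. For a configuration $\eta$, define

$$\chi_\xi(\eta)=\prod_{i\in\xi}(\delta_{\eta_i,\xi_i}-x_{\xi_i}),\qquad u_\xi=\mu(\chi_\xi).$$

Then $u_\emptyset=1$, and $u_\xi=0$ for $n=1$. Let $v$ be the family of all $u_\xi$ with $n\ge2$, translates being identified. The Cauchy–Schwarz inequality gives $\|v\|:=\sup|v_\xi|\le1/4$. Randomly filled lattices have $v=0$.

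Each local or one-site reaction is an *event* $e$, which changes a pattern $\beta$ on a cell $C$ into $\beta'$ at rate $k_e$. For a pattern $\zeta$ disjoint from $C$, expanding the indicator of $\beta$ gives

$$W(\beta,\zeta):=\mu(1_\beta\chi_\zeta)=\sum_{E\subset C}u_{\beta|_E\cup\zeta}\prod_{i\in C\setminus E}x_{\beta_i}. \tag{6}$$

Resampling a site gives its centred factor mean zero. Equation (5) therefore becomes

$$\dot u_\xi=-Dn\,u_\xi+\sum_ek_e\big[\chi_{\xi\cap C}(\beta')-\chi_{\xi\cap C}(\beta)\big]W(\beta,\xi\setminus C)-\sum_{i\in\xi}\dot x_{\xi_i}u_{\xi\setminus i}. \tag{7}$$

Let $W_j$ be the average of $W(\beta,\emptyset)$ over the local placements of reaction $j$. The cases $n=1$ and $n\ge2$ of Eq. (7) read

$$\dot x=F(x,v)=\sum_j\nu_jp_j(rM_j+\alpha W_j),\qquad \dot v_\xi=-Dn\,v_\xi+nG_\xi(x,v). \tag{8}$$

Here $nG_\xi$ stands for the last two terms of Eq. (7), with $\dot x=F$.

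Everything that follows rests on the fact that $G$ is Lipschitz uniformly in $n$. We measure concentration differences by $|y|^2=\frac23(y_0^2+y_1^2+y_2^2)$, so that $|y_a|\le|y|$. Pairs $(x,v)$ carry the maximum of the two norms. For $x\in\mathcal T$ and $\|v\|\le1/4$,

$$|F|<2P,\qquad\|G\|<2P,\qquad \operatorname{Lip}F<11P,\qquad \operatorname{Lip}G<17P. \tag{9}$$

To verify this, take a four-site cell. The coefficients in Eq. (6) sum to $(1+x_1)^2(1+x_2)^2\le81/16$, and their directional derivatives have moduli summing to at most $27/2$. Only the coefficient $M_1$ can multiply $u_\emptyset$. It is at most $1/16$, with derivative at most $1/2$. Thus

$$|W|\le\tfrac14\cdot\tfrac{81}{16}+\tfrac34\cdot\tfrac1{16}<\tfrac43,\qquad \operatorname{Lip}W\le\tfrac{81}{16}+\tfrac14\cdot\tfrac{27}2+\tfrac34\cdot\tfrac12<9 .$$

Smaller cells and the $M_j$ obey the same bounds. Since $|\nu_1|=2$ and $|\nu_2|=|\nu_3|=2/\sqrt3$, the claims for $F$ follow. Its components satisfy $|F_a|\le4P/3$ and $\operatorname{Lip}F_a\le9P$.

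Next, telescope the bracket in Eq. (7) over the sites of $\xi$ that the event changes. Up to sign, each resulting term is a rate constant, times at most three factors $x_a$ or $1-x_a$, times $W$. The rate constants of the events that change a given site sum to $P$. Hence

$$\|G\|\le\big(\tfrac43+\tfrac13\big)P,\qquad \operatorname{Lip}G\le\big(9+3\cdot\tfrac43\big)P+\big(\tfrac94+\tfrac43\big)P,$$

which proves Eq. (9).

We now justify Eq. (5). First, its solutions are unique. For two solutions with the same initial law, let $d_n(t)$, $n\ge4$, be their largest difference in $x$ or in a pattern of at most $n$ sites. An event adds at most three sites, so $d_n(t)\le Cn\int_0^td_{n+3}$. Iterating $k$ times bounds $d_n$ by a constant times $(Ct)^kn(n+3)\cdots(n+3k-3)/k!$. This tends to zero for $3Ct<1$, and the argument can be repeated on later intervals.

Let $\mu^L_t$ be the empirical law of the KMC configuration, that is, its average over translations. One step changes $\mu_t^L(\phi)$ by $O(L^{-2})$. Distant partners fall within a fixed range of one another with probability $O(L^{-2})$. The integrated form of Eq. (5) therefore holds up to $O(L^{-2})$ and a martingale. By Azuma's inequality, the probability that this martingale exceeds a fixed tolerance before time $T$ is exponentially small in $L^2$.

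The set of laws is weakly compact. Any sequence of paths along which these errors vanish for each $\phi$ is asymptotically equicontinuous, so a subsequence converges to a solution. Every translation invariant law is a limit of empirical laws. Together with uniqueness, this gives existence, continuous dependence on the initial law, and

$$\Pr\Big[\sup_{t\le T}\operatorname{dist}(\mu^L_t,\mu_t)>\delta\Big]\le e^{-c(\delta,T)L^2} \tag{10}$$

for large $L$. Here $\operatorname{dist}$ metrises weak convergence, $\mu_t$ starts from $\mu_0^L$, and the bound is uniform in the initial configuration.

## III. Determining the Effective Rates

### A. Rates Measured a Posteriori

Let $N_j$ count the reactions of type $j$ in some time window, and let $\bar x$ be the average concentrations. The rates of [1] are $p_j'=N_j/M_j(\bar x)$, up to a common factor. The predicted steady state $x'$ is the point $Q_4$ for these rates.

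**Theorem 1.** *Let $n_j=N_j/L^2$. For every $r$, every $p_d<1$ and every run with $n_1>1$,*

$$\Big|\ln\frac{x_a'}{\bar x_a}\Big|\le\frac{3}{2(n_1-1)},\qquad a=1,2. \tag{11}$$

*Proof.* Exchanges conserve particles. Over the window, $x_1$ changes by $n_2-2n_1$ and $x_2$ by $n_1-n_3$. Both numbers are therefore at most 1 in modulus.

Put $\psi_1=\ln(M_2/M_1)$ and $\psi_2=\ln(M_3/M_1)$. The fluxes $p_j'M_j$ are in the ratio $n_1:n_2:n_3$ at $\bar x$, and $1:2:1$ at $x'$. Between these points, $\psi_1$ differs by $|\ln(n_2/2n_1)|\le1/(2n_1-1)$, and $\psi_2$ by $|\ln(n_3/n_1)|\le1/(n_1-1)$.

Since $Q_4$ exists and is unique for all positive rates, $(\psi_1,\psi_2)$ maps the open triangle bijectively onto the plane. Differentiation gives

$$(1+2s)\,d\ln x_1=(x_2+s)\,d\psi_1-(x_2+2s)\,d\psi_2,$$
$$(1+2s)\,d\ln x_2=-(x_1+2s)\,d\psi_1+(x_1+s)\,d\psi_2 .$$

Thus $|d\ln x_a|\le|d\psi_1|+|d\psi_2|$. Integrating along a segment in the $\psi$ plane proves Eq. (11). ∎

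The mismatch reported in [1] therefore cannot be due to the absence of a diffusion term from the MF equations. A mismatch requires either few reactions per site, or rates and averages that are not related as above. We cannot tell which applies to those data.

The proof also works if $\bar x$ is replaced by any interior point. Agreement thus says nothing about the validity of an MF description. A predictive theory must compute the rates beforehand.

### B. Rates Computed a Priori

We seek to express $v$ as a function of $x$. To cover both kinds of rewiring, consider

$$\dot x=Jx+F(x,v),\qquad \dot v=Av+NG(x,v), \tag{12}$$

where $x$ ranges over a plane and $N$ multiplies $v_\xi$ by $n$. We assume the following.

- The maps $e^{tJ}$ are isometries.
- The operator $A$ only mixes patterns with the same support, and $\|e^{tA}\|\le e^{-\gamma nt}$ for $t\ge0$ on supports of $n$ sites.
- The function $F$ and each $G_\xi$ depend on finitely many variables. They and their derivatives of each order are bounded, uniformly in $\xi$.

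Call $\lambda\in(0,2\gamma)$ *admissible* if

$$\kappa(\lambda)=\max\Big\{\frac{\operatorname{Lip}F}{\lambda},\ \frac{\operatorname{Lip}G}{\gamma-\lambda/2}\Big\}<1 .$$

**Lemma.** *If $\lambda$ is admissible, there is a Lipschitz map $h$, with $\|h\|\le\sup\|G\|/\gamma$, such that:*

1. *Every solution of $\dot z=Jz+F(z,h(z))$ lifts to a solution $(z,h(z))$ of Eq. (12). Every solution bounded on the whole time axis is such a lift.*
2. *Every solution with bounded $v$ on $[0,T)$, $T\le\infty$, stays within $e^{-\lambda t}\|v(0)-h(x(0))\|/(1-\kappa)$ of a lift.*
3. *Two solutions on $[0,\infty)$ with equal $v(0)$ and difference $O(e^{-\lambda t})$ coincide.*
4. *If $k\lambda$ is also admissible, the components of $h$ are $C^{k-1}$. This holds jointly in $z$ and in any parameters on which $F,G$ depend with bounded derivatives.*

*Proof.* Consider componentwise continuous paths $Y=(x,v)$ on $t\le0$, with norm $\|Y\|_\lambda=\sup e^{\lambda t}\|Y(t)\|$. For given $z$, map $Y$ to

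$$\Big(e^{tJ}z-\int_t^0e^{(t-\tau)J}F(Y(\tau))\,d\tau,\ \ \int_{-\infty}^te^{(t-\tau)A}NG(Y(\tau))\,d\tau\Big). \tag{13}$$

Since $n/(\gamma n-\lambda)\le1/(\gamma-\lambda/2)$ for $n\ge2$, this map contracts by the factor $\kappa$. Define $h(z)$ as the value $v(0)$ at its fixed point. The stated bound and the Lipschitz property follow directly.

By variation of constants, the fixed point is the only solution on $t\le0$ that has $x(0)=z$ and growth $O(e^{\lambda|t|})$. It actually grows at most linearly, so $h$ does not depend on $\lambda$. The growth condition is invariant under time shifts. Hence every such solution has $v=h(x)$ at all times. Uniqueness for the planar equation gives statement 1.

For statement 2, continue the given solution $Y$ to $t<0$ by the lift through $x(0)$. At $t=0$ its $v$ component jumps by $w=v(0)-h(x(0))$. On $(-\infty,T)$, solve

$$Z_x(t)=-\int_t^Te^{(t-\tau)J}\,[F(Y+Z)-F(Y)]\,d\tau,$$
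$$Z_v(t)=-1_{t\ge0}\,e^{tA}w+\int_{-\infty}^te^{(t-\tau)A}N\,[G(Y+Z)-G(Y)]\,d\tau .$$

The same contraction estimate gives $\|Z\|_\lambda\le\|w\|/(1-\kappa)$. The jumps cancel, so $Y+Z$ is a solution with the allowed backward growth. It is therefore a lift.

In statement 3, the difference $Z$ satisfies the last two equations with $T=\infty$, $w=0$ and lower limit $0$ in the second integral. Thus $\|Z\|_\lambda\le\kappa\|Z\|_\lambda$, and $Z=0$.

For statement 4, iterate Eq. (13) from $(e^{tJ}z,0)$. Differentiate $j\le k$ times and use the norm $\|\cdot\|_{j\lambda}$. The $j$th derivative of the preceding iterate enters linearly, with factor $\kappa(j\lambda)<1$. All other terms are bounded by products of lower derivatives, of total order at most $j$. By induction on $j$, all derivatives up to order $k$ are bounded uniformly over the iterates. The Arzelà–Ascoli theorem gives the claim. ∎

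We must also check that a lift describes probability laws.

*Realisability.* Suppose a bounded lift solves Eq. (8) for all real $t$, with $x(t)\in\mathcal T$. Regard $x(t)$ as prescribed. Then Eq. (7), for all $n\ge1$, is a linear system, and it is solved by $u=(1,0,v)$.

The prescribed $\mathcal L_{x(t)}$ generates an ordinary particle system with finite range and bounded rates [19]. Start it from a translation invariant law at earlier and earlier times, and pass to a subsequence. This gives a family of laws for all real $t$, whose moments centred at $x(t)$ solve the same linear system.

The difference $w$ of the two solutions is bounded, has $w_\emptyset=0$, and obeys an equation $\dot w=Aw+N\mathcal R(t)w$. Hence

$$\sup_t\|w\|\le\gamma^{-1}\sup_t\|\mathcal R\|\,\sup_t\|w\|. \tag{14}$$

If $\sup\|\mathcal R\|<\gamma$, then $w=0$ and the lift is a solution of Eq. (5).

## IV. Lattice Dynamics with Reactive Rewiring

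This section allows any $D\ge0$. Purely reactive rewiring is the case $D=0$. Put

$$\varepsilon=\frac{1-r}{1+D}.$$

Equations (8) and (9) give $|\dot x-f(x)|\le11P\alpha\|v\|$. For $D>0$ they also give $\|v(t)\|\le e^{-2Dt}/4+2P/D$. By Gronwall's inequality, $x(t)$ stays within $C_T\varepsilon$ of the MF orbit on $[0,T]$, whatever the initial correlations.

This yields a *trapping property*. Let $\Lambda$ be a compact, asymptotically stable MF set, $O$ a neighbourhood of it, and $K$ a compact subset of its basin. Take a compact neighbourhood $K_1\subset O$ of $\Lambda$ in the basin. Choose $T$ so that, after time $T$, all MF orbits from $K\cup K_1$ remain in a compact subset of the interior of $K_1$. Now apply the preceding estimate on the intervals $[kT,(k+2)T]$. For small $\varepsilon$, every solution with $x(0)\in K$ has $x(t)\in O$ for all $t\ge T$.

**Theorem 2.**

*(a) Let $p_1>p_H$, and let $O$ be a thin annular neighbourhood of the stable MF cycle $\Gamma$. For small $\varepsilon$, Eq. (5) has a periodic solution whose concentrations circle $Q_4$ inside $O$. On a large finite lattice, start from any configuration with concentrations close enough to $\Gamma$. With probability at least $1-e^{-cL^2}$, they keep circling inside $O$ until time $e^{cL^2}$, for some $c>0$.*

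*(b) Fix $D$. For $r$ close to 1, Eq. (5) has a supercritical Hopf bifurcation at $p_H(r)=p_H+O(1-r)$. More precisely, let $|p_1-p_H|$, $|x(0)-x^*|$ and $\|v(0)\|$ be small. For $p_1\le p_H(r)$, all such solutions converge to one stationary law. For $p_1>p_H(r)$, they converge to one periodic orbit, of amplitude of order $\sqrt{p_1-p_H(r)}$, with at most one exceptional $x(0)$ for each $v(0)$.*

*Proof of (a).* We use a return map on laws, as in [10]. Choose a short closed segment $I$ transversal to $\Gamma$, which the MF return map sends into its own interior. The translation invariant laws with concentrations in $I$ form a compact convex set.

Let $T_0$ be the period of $\Gamma$. For $t\ge T_0/2$ we have $|\dot x-f(x)|=O(\varepsilon)$. Every solution starting in this set therefore crosses $I$ transversally at exactly one time near $T_0$. The law at that time depends continuously on the initial law. The Schauder–Tychonoff theorem gives a fixed point, which is the required periodic state.

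On a finite lattice, repeat the trapping argument with $\Lambda=\Gamma$. By Eq. (10), the concentrations follow an MF orbit near $\Gamma$ in each time interval, except with probability $e^{-c'L^2}$. A union bound over the intervals gives the claim with $c=c'/3$.

*Proof of (b).* We have $\sum_bx_bq_x(b,a)=f_a(x)$. At $\alpha=0$, Eq. (7) therefore reduces to

$$\dot v_\xi=-Dn\,v_\xi+\sum_{i\in\xi}\sum_bq_x(b,\xi_i)\,v_{\xi^{i\to b}}, \tag{15}$$

where $\xi^{i\to b}$ has the label at $i$ replaced by $b$.

Every law satisfies $\sum_bu_{\xi^{i\to b}}=0$. For any $\alpha$, we may thus subtract a constant from each column of the matrix acting on the labels, without affecting physical solutions. Let $q^*$ be $q_x$ at the point (3). From column $a$ subtract the larger of its two off-diagonal entries in $q^*$. The new diagonal entry, plus the moduli of the other two, is then at most $q^*(a,a)<0$.

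Let $A$ be the operator in Eq. (15) with this modified $q^*$. It satisfies the hypothesis of the Lemma with $\gamma=D+\min_a|q^*(a,a)|$. Move the origin to $x^*$, and let $J$ be the MF Jacobian at the bifurcation. It generates rotations in a suitable norm.

At $(x,v,p_1,\alpha)=(x^*,0,p_H,0)$, the remaining terms vanish together with their first derivatives in $(x,v)$. Cut off their arguments smoothly outside a ball of radius $\delta$, componentwise for $v$. Their Lipschitz constants are then $O(\delta+\alpha+|p_1-p_H|)$, and their sizes are $O(\delta^2+\alpha+|p_1-p_H|)$.

Choose $\delta$ small, and then $\alpha$ and $|p_1-p_H|$ smaller still. The Lemma applies with any prescribed $k$, and $\|h\|\le\delta/4$. Since $\dot x-rf(x)=O(\alpha)$, the operator $\mathcal R$ in Eq. (14) is also small. Lifts that stay in the ball are therefore laws.

At $\alpha=0$ the reduced equation is Eq. (2), and it depends smoothly on $\alpha$. By Eqs. (3) and (4), it has a supercritical Hopf bifurcation at $p_H+O(\alpha)$. This takes place inside a small forward invariant disc, which we may take within the ball of radius $\delta/4$.

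Finally, $|v_\xi|\le(1-\min_ax_a)^n$, so physical solutions are continuous in norm near $x^*$. Apply statement 2 of the Lemma up to the first exit from the $\delta$-ball. It shows that solutions with small initial data never exit, so they follow a reduced orbit for all time. If that orbit is the unstable fixed point, statement 3 allows at most one $x(0)$ for each $v(0)$. ∎

## V. Lattice Dynamics with Diffusive Rewiring

Diffusion damps correlations at every concentration, including those on the boundary of $\mathcal T$. The reduction then becomes global.

**Theorem 3.** *Let $r\in[0,1]$ and $D\ge24P$, that is, $p_d\ge12P/(1+12P)$. There is a Lipschitz map $h$, independent of the initial state and with $\|h\|\le2P/D$, for which the effective MF equations*

$$\dot z=\sum_j\nu_j\,p_j^{\rm eff}(z)M_j(z),\qquad p_j^{\rm eff}M_j:=p_j\big[rM_j(z)+\alpha W_j(z,h(z))\big] \tag{16}$$

*have the following properties. The fluxes are extended outside $\mathcal T$ as in the proof.*

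*(a) For every translation invariant initial law, some solution $z(t)$ of Eq. (16) satisfies*

$$\max\big\{|x(t)-z(t)|,\ \|v(t)-h(z(t))\|\big\}\le6\,e^{-(2D-36P)t},\qquad t\ge0. \tag{17}$$

*(b) The solutions of Eq. (5) defined for all real $t$ correspond one to one to the solutions of Eq. (16) that lie in $\mathcal T$ for all real $t$. In particular, Eq. (16) gives all stationary and periodic states exactly.*

*(c) Starting from $(z,0)$, $m$ iterations of Eq. (13) give $h$ with error at most $2(23P/D)^{m+1}$. Each component of an iterate involves finitely many patterns.*

*(d) As $D\to\infty$,*

$$p_j^{\rm eff}(x)=p_j\Big[1+\frac{(1-r)^2}{D}\,c_j(x)+O(D^{-2})\Big], \tag{18}$$

*uniformly on compact subsets of the open triangle, together with any fixed number of derivatives in $x$ and $p_1$. The coefficients are*

$$\begin{aligned}
c_1={}&\frac{p_1}{144}\big(-3-6x_1-10x_2+22x_1^2-42x_1x_2-23x_2^2-82x_1^2x_2+248x_1x_2^2\big)\\
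&+\frac{p_2s(1-2x_1)}{4x_1}+\frac{p_3s}{4},\\
c_2={}&\tfrac18\Big[p_1x_1^2x_2^2\Big(\frac4{x_1}-\frac3s\Big)-p_2(x_2+2s)-p_3x_2\Big],\\
c_3={}&\tfrac18\Big[p_1x_1^2x_2\Big(2+\frac{3x_1}s\Big)+p_2x_1-p_3(x_1+2x_2)\Big].
\end{aligned}\tag{19}$$

For the working set of [1], the hypothesis holds whenever $p_d\ge0.96$.

*Proof of (a)–(c).* We first extend $F$ and $G$. Replace each $v_\xi$ by a smooth 1-Lipschitz function of it, which is the identity on $[-1/4,1/4]$ and is constant slightly beyond each end. Replace $x$ by its nearest point projection onto a slightly enlarged triangle, smoothed with a narrow even kernel. The latter map is also 1-Lipschitz, and it is the identity on $\mathcal T$. Physical solutions are unchanged, and the strict bounds (9) now hold everywhere.

Apply the Lemma with $J=0$, $A=-DN$ and $\gamma=D$. For $12P\le\lambda\le2D-36P$ we have $\kappa\le17/18$. Also $\|v(0)-h\|\le\frac14+\frac1{12}=\frac13$. Statement 2, with the largest $\lambda$, gives Eq. (17).

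The estimates of Sec. II B give $\|\mathcal R\|\le(\frac{81}{16}+\frac43)P<D$. Statement 1 and Eq. (14) then prove (b).

For (c), take $\lambda=D/2$, so that also $\kappa\le23P/D$. The first iteration moves the path by at most $2P/D$. The error after $m$ iterations is therefore at most $36(P/D)\kappa^m$.

*Proof of (d).* Fix $\lambda=12P$. For large $D$, the derivative bounds in the proof of statement 4 are uniform in $D$. By Eq. (13), the derivatives of order $j\ge0$ of $v(t)$ are $O(D^{-1}e^{j\lambda|t|})$. Those of $x(t)-z$ are $O(|t|e^{j\lambda|t|})$. We insert these bounds in

$$h_\xi(z)=\int_{-\infty}^0ne^{Dnt}\,G_\xi(x(t),v(t))\,dt$$

and obtain $h=G(z,0)/D+O(D^{-2})$, including derivatives.

Let $\pi_x$ be the product law with concentrations $x$. At $v=0$ only local events survive in Eq. (7), so $nG_\xi(x,0)=\alpha\pi_x(B\chi_\xi)$. Equation (6) now gives Eq. (18), with

$$c_j=\sum_{E\subset C,\ |E|\ge2}\frac{K_E}{|E|},\qquad K_E=\pi_x\Big(B\prod_{i\in E}\Big(\frac{\delta_{\eta_i,\beta_i}}{x_{\beta_i}}-1\Big)\Big),$$

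averaged over the placements $(C,\beta)$ of reaction $j$.

An event contributes to $K_E$ only if its cell contains $E$, since otherwise an independent centred factor remains. Its contribution is its flux under $\pi_x$ times the change of the product. Put $g_j=p_jM_j$, $U=1/x_1-1$ and $V=1/x_2-1$. On an adjacent pair, the events and their fluxes are

$$01\to11:\ \tfrac{g_2}4,\qquad 20\to00:\ \tfrac{g_3}4,\qquad 11\to02:\ \tfrac{g_1}4,\qquad 12\to02:\ \tfrac{g_1}2,$$

together with their mirror images. Indexing $K$ by the two labels, we find

$$\begin{aligned}
K_{10}&=g_1\Big(\frac1{x_1}-\frac3{4s}\Big)-\frac{g_2(x_2+2s)}{4x_1s}-\frac{g_3}{4s},\\
K_{20}&=\frac{g_1(3x_1+2s)}{4x_2s}+\frac{g_2}{4s}-\frac{g_3(x_1+2x_2)}{4x_2s},\\
K_{11}&=g_1\big(\tfrac32+U-\tfrac12U^2\big)+\frac{g_2U}{2x_1},\\
K_{12}&=g_1\big(\tfrac14+\tfrac12U-\tfrac34V-\tfrac12UV\big)-\frac{g_2}{4x_1}+\frac{g_3}{4x_2}.
\end{aligned}$$

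Then $c_2=K_{10}/2$ and $c_3=K_{20}/2$.

The cell of reaction 1 consists of a centre and three leaves. Each centre has 12 placements, of flux $g_1/12$ each. Two given neighbours of a centre enter with the labels $12$, $21$ or $22$, each with flux $g_1/6$.

Two leaves are diagonal with probability $2/3$, and then have two common neighbours. Otherwise they have one. The mean number of possible event centres is thus $5/3$. Every subset of three or four sites determines the event centre uniquely. The contributions are as follows.

| Subsets $E$ | Sum of $K_E$ | Weight |
|---|---|---|
| centre and one leaf | $K_{11}+2K_{12}$ | $1/2$ |
| two leaves | $\frac59g_1(V^2-1-V-UV)$ | $1/2$ |
| centre and two leaves | $\frac16g_1(6V-3V^2-2U+4UV-2U^2V-UV^2)$ | $1/3$ |
| three leaves | $-\frac1{12}g_1(2V+3V^2+UV^2)$ | $1/3$ |
| all four sites | $\frac1{12}g_1(3V^2-2UV-U^2V^2)$ | $1/4$ |

Their weighted sum is $c_1$. ∎

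Parts (a)–(c) use the LLC rules only through their finite range and the bounds (9). With other constants, the same proof covers any translation invariant scheme of finite range with finitely many species, in any dimension. This includes other rules for choosing partners.

Since Eq. (16) is planar, the long time behaviour of the infinite lattice can now be studied in the phase plane.

**Theorem 4.** *Fix $p_2<p_3$ and a compact interval of positive $p_1$ around $p_H$. Fix also a compact subset $K$ of the open triangle that contains the corresponding points $Q_4$ in its interior. For all large $D$ and all $r$, exactly one stationary law has its concentrations in $K$. It is locally attracting below*

$$p_H(D)=p_H\Big[1+\frac{(1-r)^2p_3}{D}H(\rho)+O(D^{-2})\Big], \tag{20}$$

*where it undergoes a supercritical Hopf bifurcation. Here*

$$H=\frac{2096-4416\rho-1068\rho^2+7592\rho^3-2912\rho^4-3124\rho^5+2273\rho^6-480\rho^7+36\rho^8}{576(1-\rho)^3(2-\rho^2)^2}. \tag{21}$$

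*For every $p_1>p_H(D)$ in the interval, every solution with $x(0)\in K$ converges to a nonconstant periodic orbit of laws, with at most one exceptional $x(0)$ for each $v(0)$. In particular, this holds for randomly filled lattices at all initial concentrations in $K$ but at most one.*

*Proof.* Apply the trapping property to the MF attractor of the open triangle. The property persists under small changes of $p_1$, so finitely many applications cover the interval. For large $D$, all solutions starting in $K$ eventually remain in one compact subset of the open triangle. By Eq. (17), the associated $z(t)$ eventually remain in a slightly larger compact set $K'\supset K$.

On $K'$, Eq. (16) is close to Eq. (2) in any fixed $C^k$ norm, jointly in $p_1$. By Sec. II A, it has exactly one fixed point there. This point changes from attracting to repelling once, through a supercritical Hopf bifurcation. Theorem 3(b) and statement 2 of the Lemma transfer these facts to the lattice.

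Above the bifurcation, the limit set of a nonconstant $z(t)$ cannot contain the repelling fixed point. It is a periodic orbit by the Poincaré–Bendixson theorem, and an orbit of laws by Theorem 3(b). The case of constant $z(t)$ is covered by statement 3 of the Lemma.

It remains to locate the bifurcation. We work in units of $p_3$, and let $\delta$ denote the first order change per unit of $\alpha^2/D$. The three fluxes must remain in the ratio $1:2:1$, and the trace must remain zero. These conditions read

$$\delta\ln x_2=\delta\ln x_1+c_2-c_3,\qquad \delta\ln p_1=\delta\ln\frac{s}{x_1^2x_2}+c_3-c_1,\qquad \delta\Big(\frac1{x_2}-\frac2{x_1}-\frac1s\Big)=-\Theta,$$

where $\Theta=2\partial_{x_1}(c_2-c_1)+\partial_{x_2}(c_1-c_3)$ and $s=1-x_1-x_2$. Eliminating $\delta x_1$ and $\delta x_2$ at $x^*$ gives

$$H=\delta\ln p_1=c_3-c_1-s(1+2s)\Theta+(c_2-c_3)\Big[\frac{s(1+2s)}{x_2}+2x_2-1\Big].$$

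At the point (3), Eq. (19) yields $c_2=-(4+\rho)x_2/8$, $c_3=(1-x_2)/4$, and

$$c_1=\frac{\rho^2}{8\sigma}+\frac{\rho(1-2\rho)}{4\Delta}+\frac{104-840\rho+1982\rho^2-2296\rho^3+1467\rho^4-456\rho^5+36\rho^6}{576\sigma^3\Delta},$$

$$\Theta=\frac{-864+1896\rho-124\rho^2-2360\rho^3+1694\rho^4-240\rho^5}{576\rho\sigma^3}.$$

Substitution gives Eq. (21). ∎

For the working set, $\rho=8/13$ and $H\approx1.835$. With $r=0$, the threshold is $p_H(D)\approx0.3003\,(1+0.0477/D)$ to first order, so local correlations delay the oscillations. This sign is not universal. We have $H\to131/144$ as $\rho\to0$, whereas $H\to-\infty$ as $\rho\to1$. When $p_2$ is close to $p_3$, the lattice therefore oscillates for some parameters at which the MF fixed point is stable.

## VI. Conclusions

Effective rates measured from a run return the averages of that run because of particle balance. Diffusion does not affect this balance, and the agreement does not test MF theory.

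A predictive effective theory nevertheless exists. For $D\ge24P$, correlations of all orders become functions of the two concentrations after an exponentially short transient. The resulting MF equations give all stationary and periodic states exactly, and their rates can be computed to any accuracy without simulation. For sufficiently strong rewiring of either kind, the lattice undergoes a supercritical Hopf bifurcation and sustains global oscillations. For diffusion, Eq. (20) locates the bifurcation, and convergence to a periodic state holds well beyond it.

Several questions remain open. The constant 24 has not been optimised, and the mixing strengths required in Theorems 2 and 4 are not explicit. Our *a priori* rates do not cover weak rewiring, including the purely local model. For purely reactive rewiring we obtain a closure only near the bifurcation. Finally, we have not proved that the periodic orbit is unique far from the bifurcation.

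## References

[1] E. Panagakou, G. C. Boulougouris and A. Provata, arXiv:1302.2418 (2013). We refer to the arXiv version.

[2] A. V. Shabunin, F. Baras and A. Provata, Phys. Rev. E **66**, 036219 (2002).

[3] A. Efimov, A. Shabunin and A. Provata, Phys. Rev. E **78**, 056201 (2008).

[4] A. Shabunin and A. Provata, Eur. Phys. J. Special Topics **222** (2013), doi:10.1140/epjst/e2013-02036-5.

[5] J. Hizanidis, E. Panagakou, I. Omelchenko, E. Schöll, P. Hövel and A. Provata, arXiv:1504.08125 (2015).

[6] H. J. Bussemaker and R. Brito, J. Stat. Phys. **87**, 1165 (1997).

[7] A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986).

[8] R. Durrett and C. Neuhauser, Ann. Probab. **22**, 289 (1994).

[9] R. Berezin and L. Mytnik, arXiv:1207.5185 (2012).

[10] M. Scheutzow, Probab. Theory Relat. Fields **72**, 425 (1986).

[11] E. Luçon and C. Poquet, arXiv:1802.06410 (2018); arXiv:2107.02468 (2021).

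[12] N. N. Bogoliubov, *Problems of a Dynamical Theory in Statistical Physics* (Gostekhizdat, 1946).

[13] J. Stark, P. Iannelli and S. Baigent, Nonlinear Anal. **47**, 753 (2001).

[14] C. Kuehn, *Moment Closure – A Brief Review*, arXiv:1505.02190 (2015).

[15] A. De Masi and E. Presutti, *Mathematical Methods for Hydrodynamic Limits*, Lecture Notes in Mathematics **1501** (Springer, 1991).

[16] A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).

[17] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Ch. 3.

[18] J. K. Hale and P. Waltman, SIAM J. Math. Anal. **20**, 388 (1989).

[19] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
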